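# A short proof of the large deviation principles for Dyson Brownian motion on the circle and multiradial SLE₀₊

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuzaid, Healey and Peltola proved finite-time large deviation principles, as $\kappa\to0+$, for Dyson-type diffusions on the circle and for multiradial $\mathrm{SLE}_\kappa$ in the Hausdorff metric. We derive both from Schilder's theorem by two elementary ODE estimates. For a finite-energy driver, the derivative of the Loewner map blows up at every swallowed point, and Cauchy's estimate then forces the hull of any nearby driver to pass close to that point. The proof uses no change of measure and no information about traces, random or deterministic. The same estimate also gives a short proof that finite-energy hulls are disjoint simple curves.

## 1. Introduction

### 1.1 The theorems

Fix $n\ge1$ and $T\in(0,\infty)$. Let

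$$\mathcal A=\{x\in\mathbb R^n: x^1<\dots<x^n<x^{n+1}:=x^1+2\pi\},\qquad \delta(x)=\min_{1\le j\le n}(x^{j+1}-x^j).$$

Fix $x_0\in\mathcal A$. Let $\mathcal P$ be the space of continuous paths $\theta:[0,T]\to\mathcal A$ with $\theta_0=x_0$, with the uniform metric. The state space in [AHP1] is $\mathcal A$ modulo translation by $2\pi(1,\dots,1)$. Paths lift uniquely, so the path space is the same. We write $\theta\in H^1$ if $\theta$ is absolutely continuous and $\dot\theta\in L^2[0,T]$.

Random elements $X_\kappa$ of a metric space satisfy the *large deviation principle (LDP) with good rate function* $I$ if the sets $\{I\le c\}$, $c<\infty$, are compact and

$$\limsup_{\kappa\to0+}\kappa\log\mathbb P[X_\kappa\in A]\le-\inf_A I,\qquad \liminf_{\kappa\to0+}\kappa\log\mathbb P[X_\kappa\in O]\ge-\inf_O I$$

for all closed $A$ and open $O$.

Let $U\in C^2(\mathcal A,[0,\infty))$ be invariant under translation by $2\pi(1,\dots,1)$, and assume:

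- **(R)** $U(x)\to\infty$ as $\delta(x)\to0$.
- **(D)** $a\,\Delta U\le|\nabla U|^2+b$ for some constants $a>0$ and $b\ge0$.

The *Dyson-type potentials* of [AHP1] are those that also satisfy $a\Delta U\ge-b$. We do not need this extra condition. With $B$ a standard Brownian motion in $\mathbb R^n$, consider

$$d\Theta^\kappa_t=-\nabla U(\Theta^\kappa_t)\,dt+\sqrt\kappa\,dB_t,\qquad\Theta^\kappa_0=x_0.\tag{1}$$

**Theorem A** ([AHP1, Theorems 1.3 and 1.8]). *For $0<\kappa\le2a$, equation (1) has a unique strong solution in $\mathcal P$. As $\kappa\to0+$, it satisfies the LDP in $\mathcal P$ with good rate function*

$$J(\theta)=\frac12\int_0^T|\dot\theta_t+\nabla U(\theta_t)|^2\,dt\quad\text{if }\theta\in H^1,\qquad J(\theta)=\infty\quad\text{otherwise}.$$

Dyson Brownian motion on the circle is the case

$$U_{\rm rad}(x)=-4\sum_{j<k}\log\sin\frac{x^k-x^j}{2}.$$

Here (R) is clear. To check (D), put $c_{jk}=\cot\frac{x^j-x^k}2$. Then $-\partial_jU_{\rm rad}=2\sum_{k\ne j}c_{jk}$ and $\Delta U_{\rm rad}=\sum_j\sum_{k\ne j}(1+c_{jk}^2)$. The cotangent addition formula gives $c_{jk}c_{jl}+c_{kj}c_{kl}+c_{lj}c_{lk}=-1$ for distinct $j,k,l$. Hence $4\Delta U_{\rm rad}=|\nabla U_{\rm rad}|^2+\frac43n(n^2-1)$.

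For $\theta\in\mathcal P$, extended by a constant after time $T$, put $\xi^j_t=e^{i\theta^j_t}$. The multiradial Loewner equation is

$$\partial_tg_t(z)=g_t(z)\sum_{k=1}^n\frac{\xi^k_t+g_t(z)}{\xi^k_t-g_t(z)},\qquad g_0(z)=z\in\overline{\mathbb D}.\tag{2}$$

Let $\tau_z=\tau_z(\theta)$ be the lifetime of its solution, with $\tau_z=0$ at the starting points $\xi_0^j$. The *hull* at time $t$ is

$$K_t(\theta)=\{z\in\overline{\mathbb D}:\tau_z\le t\}.$$

It belongs to the space $\mathcal C$ of non-empty compact subsets of $\overline{\mathbb D}$, which carries the Hausdorff metric $d_H$.

**Theorem B** ([AHP1, Theorem 1.14] when $U=U_{\rm rad}$). *As $\kappa\to0+$, the hulls $K_T(\Theta^\kappa)$ satisfy the LDP in $\mathcal C$ with good rate function*

$$I(K)=\inf\{J(\theta):\theta\in\mathcal P,\ K_T(\theta)=K\}.$$

For $\kappa\le4$, $n$-radial $\mathrm{SLE}_\kappa$ in the common parameterization is defined as the $n$-tuple of curves generated by (2) from the driver $\Theta^\kappa$ with $U=U_{\rm rad}$; see [HL] and [AHP1, Definition 1.12]. In that case $K_T(\Theta^\kappa)$ is the initial segment $\gamma^\kappa_{[0,T]}$, and $I$ is the multiradial Loewner energy.

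The following result is the main input to Theorem B in [AHP1]. We do not need it, but we obtain it as a by-product.

**Theorem C** ([AHP1, Theorem 1.15]). *If $\theta\in\mathcal P\cap H^1$, there are pairwise disjoint simple curves $\gamma^1,\dots,\gamma^n:[0,T]\to\overline{\mathbb D}$ with $\gamma^j(0)=\xi^j_0$ and $\gamma^j(0,T]\subset\mathbb D$ such that $K_t(\theta)=\bigcup_j\gamma^j[0,t]$ for all $t\le T$.*

### 1.2 Previous proofs

In [AHP1], Theorem A is proved by a Girsanov transform, Varadhan's lemma with truncations, and an exponential estimate for near-collisions. Theorem B is deduced, following Peltola and Wang [PW], from Theorem C, a comparison of the Carathéodory and Hausdorff topologies, and the almost sure simplicity of SLE for $\kappa\le4$. Theorem C in turn requires:

- a weighted radial version of the derivative estimate of Friz and Shekhar [FS];
- the Rohde–Schramm criterion for the existence of a trace [RS];
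- a boundary-avoidance argument;
- a conformal-restriction argument reducing $n$ curves to one.

Two later papers, by Chen, Huang and Wu [CHW] and by Abuzaid, Healey and Peltola [AHP2], prove LDPs for multiradial SLE in infinite time and in stronger topologies on parameterized curves. Both start from the single-curve LDP of Abuzaid and Peltola [AP], tilt independent curves by a martingale, and apply a generalized Varadhan lemma. In [CHW], the case $U=U_{\rm rad}$ of Theorem A is also recovered from the LDP for curves. We do not reprove these extensions, nor the deterministic large-time results of [AHP1].

### 1.3 What is new

The contribution is the proof. We show that the two maps

$$\text{noise}\ \longmapsto\ \text{driver}\ \longmapsto\ \text{hull}$$

are continuous at every finite-energy point. This is all that the contraction principle needs.

The new step is the direct proof of continuity of the second map (Proposition 4). It follows one trajectory of (2), treats all $n$ at once, and replaces all of the geometric arguments listed above. Sections 2–4 contain the complete proofs of Theorems A and B. Besides basic ODE theory, Itô's formula and Cauchy's estimate, they use only the following result.

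**Schilder's theorem** ([DZ, Theorem 5.2.3]). *Let $W$ be the space of continuous $w:[0,T]\to\mathbb R^n$ with $w_0=0$, with the uniform norm. Then $\sqrt\kappa B$ satisfies the LDP in $W$ with good rate function $E(w)=\frac12\int_0^T|\dot w_t|^2dt$ for $w\in H^1$, and $E(w)=\infty$ otherwise.*

Several ideas are borrowed, although we give all proofs.

- Lemma 1 is a known form of the contraction principle; see the remarks after [DZ, Theorem 4.2.1].
- Section 3 is the Freidlin–Wentzell argument for additive noise [DZ, Section 5.6], localized in the spirit of Azencott [Az], together with Khasminskii's non-explosion test.
- Squaring the centered Loewner flow (Lemma 3) and comparing two singular trajectories (Section 5, Step 1) are devices used by Shekhar, Tran and Wang [STW] to construct a single chordal trace.

## 2. Contraction

**Lemma 1.** *Let $X_\kappa$ satisfy the LDP in a metric space $X$ with good rate function $E$. Let $F:X\to Y$ be a Borel map into a metric space, continuous at every point where $E<\infty$. Then $F(X_\kappa)$ satisfies the LDP with good rate function $I(y)=\inf\{E(x):F(x)=y\}$.*

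*Proof.* Let $A\subset Y$ be closed. A point of $\overline{F^{-1}A}$ with $E<\infty$ lies in $F^{-1}A$, by continuity at that point. So the infimum of $E$ over $\overline{F^{-1}A}$ is $\inf_AI$, and the upper bound for this closed set gives the upper bound for $A$.

Let $O\subset Y$ be open. A point of $F^{-1}O$ with $E<\infty$ is interior to $F^{-1}O$. So the infimum of $E$ over the interior is $\inf_OI$, which gives the lower bound for $O$.

Finally, $\{I\le c\}=\bigcap_{\varepsilon>0}F(\{E\le c+\varepsilon\})$ is an intersection of compact sets. ∎

## 3. From the noise to the driver

For $w\in W$, consider the equation

$$\theta_t=x_0+w_t-\int_0^t\nabla U(\theta_s)\,ds.\tag{3}$$

For $\varepsilon>0$, the set $\mathcal A_\varepsilon=\{\delta\ge\varepsilon\}$ is convex, and compact modulo the period of $U$. Hence $\nabla U$ is bounded and Lipschitz on it. By Picard's theorem, applied to $\theta-w$, equation (3) has a unique maximal solution. This solution exists on all of $[0,T]$ unless the infimum of $\delta(\theta_t)$ over its lifetime is $0$.

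Let $\Omega$ be the set of $w$ for which the solution exists on $[0,T]$, and denote that solution by $S(w)\in\mathcal P$. For $w\notin\Omega$, let $S(w)$ be the constant path $x_0$.

**Lemma 2.** *The set $\Omega$ is open, $S$ is continuous on $\Omega$, and $\Omega$ contains $W\cap H^1$.*

*Proof.* Let $w\in\Omega$ and $\theta=S(w)$. Choose $\varepsilon>0$ with $\delta(\theta_t)\ge3\varepsilon$ on $[0,T]$, and let $L$ be a Lipschitz constant for $\nabla U$ on $\mathcal A_\varepsilon$. Let $\tilde\theta$ solve (3) for an input $\tilde w$ with $\|\tilde w-w\|_\infty<\varepsilon e^{-LT}$. Until $|\tilde\theta_t-\theta_t|$ reaches $\varepsilon$, both paths lie in $\mathcal A_\varepsilon$, and Gronwall's inequality gives

$$|\tilde\theta_t-\theta_t|\le e^{LT}\|\tilde w-w\|_\infty<\varepsilon.$$

So the distance never reaches $\varepsilon$. Hence $\tilde w\in\Omega$ and the bound holds on $[0,T]$. This proves the first two claims.

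If $w\in H^1$, then almost everywhere during the lifetime of the solution,

$$\frac d{dt}U(\theta_t)=\nabla U(\theta_t)\cdot\dot w_t-|\nabla U(\theta_t)|^2\le\tfrac14|\dot w_t|^2.$$

Thus $U(\theta_t)\le U(x_0)+\frac12E(w)$. By (R), $\delta(\theta_t)$ is bounded away from $0$, so $w\in\Omega$. ∎

**Proof of Theorem A.** Equation (1) is (3) with $w=\sqrt\kappa B$, so it has a unique maximal solution $\Theta^\kappa$, which is adapted. For $\kappa\le2a$, condition (D) bounds the Itô drift of $U(\Theta^\kappa)$:

$$\tfrac\kappa2\Delta U-|\nabla U|^2\le\tfrac{\kappa}{2a}\big(|\nabla U|^2+b\big)-|\nabla U|^2\le b.$$

Let $\sigma_M$ be the first time that $U(\Theta^\kappa)$ reaches $M>U(x_0)$. By (R), $\nabla U$ is bounded on $\{U\le M\}$. Itô's formula and $U\ge0$ therefore give

$$M\,\mathbb P[\sigma_M\le T]\le\mathbb E\,U(\Theta^\kappa_{T\wedge\sigma_M})\le U(x_0)+bT.$$

If $\sqrt\kappa B\notin\Omega$, then $\sigma_M\le T$ for every $M$, again by (R). So this event has probability zero, and $\Theta^\kappa=S(\sqrt\kappa B)$ almost surely.

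By Lemma 2, $S$ is Borel and is continuous wherever $E<\infty$. Schilder's theorem and Lemma 1 give the LDP with good rate function $\inf\{E(w):w\in\Omega,\ S(w)=\theta\}$. The only such $w$ is $w_t=\theta_t-x_0+\int_0^t\nabla U(\theta_s)\,ds$, and its energy is $J(\theta)$. ∎

## 4. From the driver to the hull

### 4.1 Preliminaries

The following standard ODE facts hold for every $\theta\in\mathcal P$.

**(F1)** The unit circle and the open disc are invariant under (2), and $|g_t(z)|$ is non-decreasing in $t$. Indeed,
$$\partial_t|g_t|^2=2|g_t|^2(1-|g_t|^2)\sum_k|\xi^k_t-g_t|^{-2}.$$

**(F2)** For each $t$, the set $\{(\theta,z):\tau_z(\theta)>t\}$ is open in $\mathcal P\times\overline{\mathbb D}$. On this set the trajectory $(g_s(z))_{s\le t}$ depends continuously on $(\theta,z)$ in the uniform norm. The map $g_t$ is holomorphic on $\mathbb D\setminus K_t$. These are the usual statements on dependence on parameters and initial data.

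**(F3)** If $\tau=\tau_z\in(0,T]$, then $g_t(z)\to\xi^j_\tau$ as $t\uparrow\tau$ for exactly one $j$. Indeed, a maximal solution eventually leaves each compact subset of the domain of the vector field. By (F1) this forces $\min_k|g_t(z)-\xi^k_t|\to0$. Since the points $\xi^k_\tau$ are distinct, the minimizing index is eventually constant.

In the situation of (F3) we say that $z$ is *absorbed at* $(\tau,j)$, and we set $g_\tau(z)=\xi^j_\tau$. We also say that $\xi^j_0$ is absorbed at $(0,j)$.

Define
$$Z^k_t=Z^k_t(z)=1-g_t(z)/\xi^k_t.$$
Then

$$|Z^k_t|=|\xi^k_t-g_t(z)|,\qquad\operatorname{Re}Z^k_t\ge0,\qquad1-|g_t(z)|^2=2\operatorname{Re}Z^k_t-|Z^k_t|^2.\tag{4}$$

Each summand of the vector field in (2) can be written as

$$g\,\frac{\xi+g}{\xi-g}=\frac{2\xi^2}{\xi-g}-2\xi-g.\tag{5}$$

Differentiating (2) in $z$ therefore gives, for $z\in\mathbb D$ and $t<\tau_z$,

$$g_t'(z)=\exp\int_0^t\sum_{k=1}^n\Big(\frac2{(Z^k_s)^2}-1\Big)ds.\tag{6}$$

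### 4.2 The estimate

Near a finite-energy driving point, $Z^2$ moves with average velocity close to $-4$.

**Lemma 3.** *Let $\theta\in\mathcal P\cap H^1$. There are $u_0\in(0,\frac1{36}]$ and $\omega:(0,u_0]\to[0,1]$, with $\omega(u)\to0$ as $u\to0$, such that the following holds for all $z$ and $j$, with $Z=Z^j(z)$. If $0\le s<t\le\min(\tau_z,T)$, $u:=t-s\le u_0$ and $|Z_t|^2\le u$, then*

$$|Z_s^2-Z_t^2-4u|\le\omega(u)\,u.$$

*Proof.* By (2), almost everywhere before $\tau_z$,

$$\dot Z=-(1-Z)\Big(\sum_{k=1}^n\frac2{Z^k}-n-i\dot\theta^j\Big)=-\frac2Z+h,\qquad h:=2+(1-Z)\Big(n+i\dot\theta^j-\sum_{k\ne j}\frac2{Z^k}\Big).$$

Choose $\rho\in(0,\frac12]$ so that distinct driving points stay at least $2\rho$ apart on $[0,T]$. Whenever $|Z|\le\rho$, we have $|Z^k|\ge\rho$ for $k\ne j$. Since $|1-Z|\le1$, at such times

$$|h|\le f:=2+n+2n/\rho+|\dot\theta|\in L^2[0,T].$$

Let $\omega(u)=6\sup\|f\|_{L^2(Q)}$, the supremum being over intervals $Q\subset[0,T]$ of length at most $u$. Then $\omega(u)\to0$ as $u\to0$. Choose $u_0>0$ with $\omega(u_0)\le1$ and $3\sqrt{u_0}\le\rho$.

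Let $r\in[s,t]$ be the smallest time such that $|Z|\le3\sqrt u$ on $[r,t]$. Integrate $\partial_t(Z^2)=-4+2Zh$ over $(r,t)$ and apply the Cauchy–Schwarz inequality:

$$|Z_r^2-Z_t^2-4(t-r)|\le6\sqrt u\int_r^tf\le\omega(u)\,u.$$

In particular $|Z_r|^2\le u+4u+u<9u$. By continuity of $Z$ and minimality of $r$, we must have $r=s$. ∎

Now let $\theta\in\mathcal P\cap H^1$, and let $z$ be absorbed at $(\tau,j)$ with $\tau>0$. Apply Lemma 3 with $t=\tau$, where $Z^j_\tau=0$. Since $\operatorname{Re}Z^j_s\ge0$, we can take square roots to get

$$Z^j_s=(2+o(1))\sqrt{\tau-s}\qquad\text{as }s\uparrow\tau.\tag{7}$$

By (4) and (7), $|g_s(z)|<1$ for $s$ near $\tau$, so $z\in\mathbb D$ by (F1). In the integrand of (6), the term $k=j$ equals $(1+o(1))/(2(\tau-s))$ and the other terms are bounded. So the real part of the integral tends to $+\infty$. We have shown that

$$z\in\mathbb D\qquad\text{and}\qquad|g_t'(z)|\to\infty\quad\text{as }t\uparrow\tau_z.\tag{8}$$

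### 4.3 Continuity of the hull

**Proposition 4.** *The map $K_T:\mathcal P\to\mathcal C$ is Borel, and it is continuous at every $\theta\in\mathcal P\cap H^1$.*

*Proof.* Let $\theta_m\to\theta$ in $\mathcal P$, where the $\theta_m$ are arbitrary continuous drivers. Write $g^m$ for their flows, $K^m=K_T(\theta_m)$ and $K=K_T(\theta)$. By compactness of $\overline{\mathbb D}$ and of $K$, the convergence $d_H(K^m,K)\to0$ follows from two statements:

1. Every limit point of a sequence $z_m\in K^m$ lies in $K$.
2. For each $z\in K$, $\operatorname{dist}(z,K^m)\to0$.

Statement 1 is the openness in (F2), and it holds for every $\theta\in\mathcal P$.

For statement 2, let $\theta\in H^1$. The starting points $\xi^j_0$ belong to every $K^m$, so we may assume $0<\tau_z\le T$. Then (8) holds. Fix $t<\tau_z$. By (F2) and (6), we have $\tau_z(\theta_m)>t$ for large $m$, and $(g^m_t)'(z)\to g_t'(z)$.

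The function $g^m_t$ is holomorphic and bounded by $1$ on $\mathbb D\setminus K^m$. Cauchy's estimate therefore gives

$$\operatorname{dist}(z,K^m\cup\partial\mathbb D)\le\frac1{|(g^m_t)'(z)|},$$

an inequality which is trivial if $z\in K^m$. Let $m\to\infty$ and then $t\uparrow\tau_z$. By (8), the left side tends to $0$. Since $z\in\mathbb D$, statement 2 follows.

It remains to check measurability. By statement 1, $\theta\mapsto\operatorname{dist}(p,K_T(\theta))$ is lower semicontinuous for each $p\in\overline{\mathbb D}$. Moreover $d_H(K,K')=\sup_p|\operatorname{dist}(p,K)-\operatorname{dist}(p,K')|$, where $p$ ranges over a countable dense subset of $\overline{\mathbb D}$. So the preimage under $K_T$ of every ball in the separable space $\mathcal C$ is Borel. ∎

**Proof of Theorem B.** The rate function $J$ is finite only on $H^1$. By Theorem A and Proposition 4, Lemma 1 applies with $F=K_T$. ∎

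**Remark (spirals).** For $U=U_{\rm rad}$, adding a constant drift $2\mu$ to each coordinate of (1) replaces $\Theta^\kappa_t$ by $\Theta^\kappa_t+2\mu t(1,\dots,1)$. This shift is a homeomorphism of $\mathcal P$ that preserves $H^1$. So Lemma 1 and Proposition 4 also give the spiral versions [AHP1, Corollary 1.9 and Remark 1.16].

## 5. A by-product: proof of Theorem C

Fix $\theta\in\mathcal P\cap H^1$. Each point of $K_T$ is absorbed at exactly one pair $(t,j)$, and it lies in $\mathbb D$ if $t>0$, by (8). It therefore suffices to show that exactly one point $\gamma^j(t)$ is absorbed at each $(t,j)$, and that $\gamma^j$ is continuous. For $t=0$ this point is $\xi^j_0$.

**Step 1: uniqueness.** Suppose that $z\ne\tilde z$ are both absorbed at $(t,j)$ with $t>0$. By (2) and (5), for $s<t$,

$$g_s(z)-g_s(\tilde z)=(z-\tilde z)\exp\int_0^s\sum_{k=1}^n\Big(\frac2{Z^k_r(z)Z^k_r(\tilde z)}-1\Big)dr.$$

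By (7), the right side is unbounded as $s\uparrow t$, exactly as in (8). The left side is bounded by $2$, a contradiction.

**Step 2: limits.** *Suppose that $z_m\to z$, $t_m\to t>0$, $t_m\le\min(\tau_{z_m},T)$ and $Z^j_{t_m}(z_m)\to0$. Then $z$ is absorbed at $(t,j)$.*

Fix $s\in[0,t)$ with $t-s<u_0$, and put $u_m=t_m-s$. For large $m$, Lemma 3 gives $|Z^j_s(z_m)^2-4u_m|\le2u_m$. Since $\operatorname{Re}Z\ge0$ and $(\operatorname{Re}Z)^2\ge\operatorname{Re}(Z^2)$, it follows that

$$|Z^j_s(z_m)|^2\le6u_m,\qquad\operatorname{Re}Z^j_s(z_m)\ge\sqrt{u_m}.$$

By (4) and $u_m\le\frac1{36}$,

$$1-|g_s(z_m)|^2\ge2\sqrt{u_m}-6u_m\ge\sqrt{u_m}.$$

Since $u_m\to t-s>0$, (F1) shows that for large $m$ the trajectories of $z_m$ stay in a fixed compact subset of $\mathbb D$ up to time $s$. By (F2), so does the trajectory of $z$, for as long as it exists in $[0,s]$. Hence $\tau_z>s$ by (F3). Now (F2) gives $|Z^j_s(z)|^2\le6(t-s)$, and letting $s\uparrow t$ proves the claim.

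**Step 3: existence.** Given $t\in(0,T]$, solve (2) backwards from the value $(1-\frac1m)\xi^j_t$ at time $t$. By (F1), the modulus does not increase backwards in time. So the solution reaches time $0$ at some point $z_m$, and $Z^j_t(z_m)=\frac1m$. By Step 2, any limit point of $(z_m)$ is absorbed at $(t,j)$. This defines $\gamma^j(t)$.

**Step 4: continuity.** If $t_m\to t>0$, Steps 1 and 2 show that every limit point of $\gamma^j(t_m)$ equals $\gamma^j(t)$. For continuity at $0$, Lemma 3 with $s=0$ gives $|\gamma^j(t)-\xi^j_0|^2\le5t$ for $0<t\le u_0$. ∎
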